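\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Setting}[Theorem]{Setting}

\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\tilde{\mathbb{Q}}}
\newcommand{\Zb}{\tilde{\mathbb{Z}}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\KS}{K^{\mathfrak{S}}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Large algebraic fields with heights]{The existential theory of\\ large algebraic fields with heights}
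\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Davis--Putnam--Robinson--Matiyasevich theorem for the field of all algebraic numbers:
the recursively enumerable Galois invariant sets are exactly the projections of sets defined by polynomial equations and one inequality between Weil heights.
The definitions are valid in every field of algebraic numbers at once.
In particular, a single height inequality destroys the decidability of the theory of the fields of totally $\mfS$-adic numbers,
and the infimum of a height function on a variety cannot be computed, even approximately.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $K$ be a number field and $\mfS$ a finite set of places of $K$.
Write $\KS$ for the largest extension of $K$ in which every place in $\mfS$ splits completely,
and $\KS(\bsigma)$ for the subfield fixed by a tuple $\bsigma\in\Gal(K)^e$.
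Fehm \cite[Theorem 11.12]{Feh14} showed that the probability that a sentence in the language of rings holds in $\KS(\bsigma)$
is a rational number, which can be computed from the sentence.
This contains the decidability theorems of Jarden--Kiehne \cite{JK75}, Fried--Haran--V\"olklein \cite{FHV94} and Ershov \cite{Ers96}.

These theorems rest on local-global principles that involve finitely many places of $K$.
The principles of Rumely \cite{Rum86} and Moret-Bailly \cite{MB89} allow conditions at infinitely many places,
but always leave one place free.
We ask what remains of decidability if all places are taken into account.
The basic quantity that does so is the absolute logarithmic Weil height $h$ on the field $\Qb$ of algebraic numbers.
Thus we consider systems
\begin{equation}\label{eq:system}
 f_1=\dots=f_r=0,\qquad h(u)\leq h(w),
\end{equation}
where the $f_i$ are polynomials over $\Q$, and $u$ and $w$ are tuples of polynomials over $\Q$.

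\begin{Theorem}\label{thm:A}
No algorithm, given a system \eqref{eq:system}, distinguishes the following two cases:
\begin{enumerate}
\item The system has a solution in $\Q$.
\item Every common zero of $f_1,\dots,f_r$ in $\Qb$ satisfies $h(u)>h(w)+1$.
\end{enumerate}
In particular, for every field $F\subseteq\Qb$, it is undecidable whether \eqref{eq:system} has a solution in $F$.
\end{Theorem}

Hence no algorithm approximates the infimum of $h(u)-h(w)$ on the algebraic points of an affine variety.
We also determine exactly which sets can be defined by such systems.

\begin{Theorem}\label{thm:B}
A set $X\subseteq\Qb^n$ is $\Gal(\Q)$-invariant and recursively enumerable if and only if
there is a system \eqref{eq:system} in variables $(T,Y)$ such that
$$
 X=\{t\in\Qb^n\colon (t,y)\mbox{ is a solution for some }y\in\Qb^m\}.
$$
The system can be chosen so that for each $t\in X$ one can take $y\in\Q(t)^m$.
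It then defines $X\cap F^n$ in every field $F\subseteq\Qb$.
\end{Theorem}

For example, $\Z$, $\Q$, $\Q^{\rm ab}$ and all the fields $\Q^\mfS$ are defined in $\Qb$ in this way.
For $e\geq1$, the probabilities that systems \eqref{eq:system} are solvable in $\KS(\bsigma)$ are
exactly the left computable real numbers in $[0,1]$ (Corollary \ref{cor:measure}),
whereas without heights they are rational.
We also obtain a definition of $\Z$ in the ring of all algebraic integers with archimedean inequalities (Corollary \ref{cor:rings}).

The closest earlier result is that of Garcia-Fritz--Pasten--Vidaux \cite{GPV23},
who proved undecidability for $F=\Q$ and finitely many height inequalities.
For $\Q$, undecidability has since been announced without any heights \cite{OAI26}.
For $\Qb$ and $\KS$ the heights cannot be dispensed with.
The usual source of integers in such problems, an elliptic curve of finite positive rank,
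is also unavailable, since over these fields all ranks are infinite \cite{FP10}.
Indeed, algebraic points with approximately prescribed heights are abundant:
Szachniewicz \cite{Sza23} showed that $\Qb$ is existentially closed as a globally valued field.

Our source of integers is the recurrence
$$
 x_{n+1}+x_{n-1}=c_n\,\frac{3x_n^2-1}{x_n^3-x_n},\qquad c_{n+1}+c_{n-1}=3c_n .
$$
We show by an infinite descent that a certain linear inequality holds between the heights of $x_0,\dots,x_3$,
unless some $c_n$ vanishes.
If some $c_n$ does vanish, the inequality fails along a rational curve.
This defines the ratios of consecutive even-indexed Fibonacci numbers.

Several ideas come from elsewhere.
The relation between the $c_n$ is the singularity confinement condition of \cite{GRP91},
used here for a non-integrable recurrence as in \cite{HV98}, \cite{RGW15}.
Reading off the growth of heights and degrees from confined singularities is due to Halburd \cite{Hal05}, \cite{Hal17}.
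The geometric model for an inequality that fails for countably many parameters is Lesieutre's example
showing that nefness is not an open condition \cite{Les14}.
The congruence arguments in Sections \ref{sec:integers} and \ref{sec:listable} follow Denef \cite{Den78}, \cite{Den80}.
The proofs use only elementary properties of heights and the theorem of Davis, Putnam, Robinson and Matiyasevich.

\section{Preliminaries on heights}

\noindent
We fix notation and list the facts about heights that we need, see \cite[Ch.~1]{BG06} and \cite[\S B.2]{HS00}.

For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual absolute value of $\Q$ below $v$,
and let $n_v=[E_v:\Q_v]/[E:\Q]$.
For a vector $z$ over $E$ put $\|z\|_v=\max_i|z_i|_v$, and for $z\neq0$ let
$$
 h[z]=\sum_v n_v\log\|z\|_v .
$$
This is independent of $E$, and invariant under scaling and under $\Gal(\Q)$.
For a tuple $x$ we put $h(x)=h[(1,x)]$.
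On $\mathbb{P}^1(\Qb)$ we use the convention $h(\infty)=0$.
The {\bf house} of an algebraic number is the largest absolute value of its complex conjugates.
We have:
\begin{enumerate}
\item[(H1)] $h[z\otimes z']=h[z]+h[z']$. If $z'\neq0$ consists of some of the entries of $z$, then $h[z']\leq h[z]$.
\item[(H2)] $h(x^{-1})=h(x)$, $h(xy)\leq h(x)+h(y)$ and $h(x+y)\leq h(x)+h(y)+\log2$.
 For integers $m,m'$, not both zero, $h(mx+m')\leq h(x)+\log(|m|+|m'|)$.
\item[(H3)] If $g\in\Q(T)$, then $h(g(x))=\deg(g)h(x)+O(1)$ on $\mathbb{P}^1(\Qb)$.
\end{enumerate}

\begin{Lemma}\label{lem:house}
Let $b$ be a nonzero integer and $z$ a tuple of algebraic numbers. Then
$$
 h(b,z)-h(b)=\sum_{v\nmid\infty}n_v\log^+\|z\|_v+\sum_{v\mid\infty}n_v\log^+\|z/b\|_v .
$$
Hence $h(b,z)\leq h(b)$ if and only if the entries of $z$ are algebraic integers of house at most $|b|$.
\end{Lemma}

\begin{proof}
We have $\|(1,b)\|_v=1$ for finite $v$, and $\|(1,b)\|_v=|b|$ for infinite $v$.
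\end{proof}

\begin{Definition}
A vector $z\neq0$ is {\bf uniform} if there is $y\in\Q^\times$ such that
$\|yz\|_v=1$ for all finite $v$, and $\|yz\|_v$ has the same value for all infinite $v$.
That value is then $\exp h[z]$.
\end{Definition}

Nonzero rational vectors are uniform, and so are tensor products of uniform vectors.
In Lemma \ref{lem:house}, if $h(b,z)\leq h(b)$, then $(1,b,z)$ is uniform.

\section{Height systems}

\noindent
It is convenient to allow several inequalities at first, and to merge them afterwards.

\begin{Definition}
A {\bf height system} $\Sigma(T,Y)$ consists of finitely many polynomial equations over $\Q$
and finitely many inequalities $h(u_i)\leq h(w_i)$, where $u_i$ and $w_i$ are tuples of polynomials over $\Q$.
A {\bf near solution} is a tuple of algebraic numbers that satisfies the equations and the inequalities $h(u_i)\leq h(w_i)+1$.
We say that $\Sigma$ {\bf represents} a set $X\subseteq\Q^n$ if
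\begin{enumerate}
\item[(R1)] for every $t\in X$ there is a solution $(t,y)$ with $y$ rational, and
\item[(R2)] every near solution $(t,y)$ has $t\in X$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:abbreviations}
We use the following abbreviations in height systems.
The condition $y\neq0$ stands for $yy'=1$ with a new variable $y'$.
By (H1) and $h(2)=\log2$, every inequality between integral linear combinations of heights and $\log2$
can be rewritten as $h(u)\leq h(w)$ without changing the difference of the two sides.
If $X$ is already known to be representable, then the condition $y\in X$ stands for a system that represents $X$, with new auxiliary variables.
\end{Remark}

\begin{Lemma}\label{lem:merge}
For every height system $\Sigma(T,Y)$ there is a height system $\Sigma'(T,Y,Y')$ with just one inequality such that:
\begin{enumerate}
\item If $(t,y,y')$ is a solution (resp.~near solution) of $\Sigma'$, then $(t,y)$ is a solution (resp.~near solution) of $\Sigma$.
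\item If $(t,y)$ is a solution of $\Sigma$ at which all the vectors $(1,u_i)$ and $(1,w_i)$ are uniform,
 then $(t,y,y')$ is a solution of $\Sigma'$ for some rational $y'$.
\end{enumerate}
In particular, every representable set is represented by a system of the form \eqref{eq:system}.
\end{Lemma}

\begin{proof}
We may assume that $\Sigma$ has $r\geq1$ inequalities.
Let $W=(1,w_1)\otimes\dots\otimes(1,w_r)$, and let $Z_i$ be the same product with $w_i$ replaced by $u_i$.
By (H1), $h(u_i)-h(w_i)=h[Z_i]-h[W]$.
Introduce variables $y'_2,\dots,y'_r$, required to be nonzero, and let $Z=(Z_1,y'_2Z_2,\dots,y'_rZ_r)$.
Replace the $r$ inequalities by $h[Z]\leq h[W]$.
This has the required form, since the first entry of both $Z$ and $W$ is $1$.

Assertion (1) holds because $h[Z_i]\leq h[Z]$.
In the situation of (2) each $Z_i$ is uniform.
Choose $y_i\in\Q^\times$ such that $y_iZ_i$ has norm $1$ at all finite places and constant norm at the infinite places,
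and let $y_i'=y_i/y_1$. Then $h[Z]=\max_ih[Z_i]\leq h[W]$.
\end{proof}

\section{A recurrence with confined poles}

\noindent
We now prove a linear relation between the heights of five consecutive terms of our recurrence.

\begin{Setting}
Let $P=T^3-T$ and
$$
 f=\frac{P'}{P}=\frac{1}{T}+\frac{1}{T-1}+\frac{1}{T+1}.
$$
Given elements $c_1,c_2,c_3,x_1,x_2,x_3$ of a field of characteristic zero with
\begin{equation}\label{eq:window}
 c_1c_2c_3\neq0,\quad c_1+c_3=3c_2,\quad P(x_2)\neq0,\quad x_1+x_3=c_2f(x_2),
\end{equation}
define for $i=1,3$ the vectors
$$
 A_i=(P(x_i),\,P'(x_i)),\qquad B_i=(P(x_i),\,c_iP'(x_i)-x_2P(x_i)).
$$
They are nonzero, as $P$ has no multiple root.
\end{Setting}

\begin{Lemma}\label{lem:local}
Assume \eqref{eq:window}. Let $|\cdot|$ be a multiplicatively written Krull valuation that is trivial on $\Q$
and satisfies $|c_1|=|c_2|=|c_3|=1$. Then $\|B_1\otimes A_3\|=\|B_3\otimes A_1\|$.
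\end{Lemma}

\begin{proof}
Let $\rho_i=\|B_i\|/\|A_i\|$. We have to show that $\rho_1=\rho_3$.
If $|x_2|\leq1$, then $B_i$ is obtained from $A_i$ by a matrix that is invertible over the valuation ring, so $\rho_1=\rho_3=1$.
Assume therefore that $w=x_2^{-1}$ satisfies $|w|<1$. Then
\begin{equation}\label{eq:expansion}
 x_2(x_1+x_3)=c_2\,\frac{3-w^2}{1-w^2}=3c_2+\frac{2c_2w^2}{1-w^2},
\end{equation}
so $|x_1+x_3|=|w|$. Note that the set of roots of $P$ is stable under $u\mapsto-u$.

Suppose first that $|x_1-u|\geq1$ for every root $u$ of $P$. Then the same holds for $x_3$, and $|f(x_i)|\leq1$ for $i=1,3$.
Since $A_i=P(x_i)\cdot(1,f(x_i))$ and $B_i=P(x_i)\cdot(1,c_if(x_i)-x_2)$, we get $\rho_1=\rho_3=|x_2|$.

Otherwise there is a root $u$ of $P$ such that $\epsilon_1=x_1-u$ and $\epsilon_3=x_3+u$ satisfy $|\epsilon_i|<1$.
Let $Q_1=P/(T-u)$ and $Q_3=P/(T+u)$. Then
$$
 P(x_i)=\epsilon_iQ_i(x_i),\qquad P'(x_i)=Q_i(x_i)+\epsilon_iQ_i'(x_i),
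$$
with $|Q_i(x_i)|=1$ and $|Q_i'(x_i)|\leq1$. Hence $\|A_i\|=1$ and
$$
 \rho_i=\max\{|\epsilon_i|,|\eta_i|\},\qquad\mbox{where }\eta_i=c_i-x_2\epsilon_i.
$$
From $c_iw=w\eta_i+\epsilon_i$ we get $|w|\leq\rho_i$.
Moreover, $|\epsilon_1+\epsilon_3|=|w|$, and $|\eta_1+\eta_3|\leq|w|$ by \eqref{eq:expansion}, because $c_1+c_3=3c_2$.
Therefore $\rho_1\leq\max\{\rho_3,|w|\}=\rho_3$, and likewise $\rho_3\leq\rho_1$.
\end{proof}

\begin{Proposition}\label{prop:window}
There is an absolute constant $C_0$ with the following property.
Let $c_1,c_2,c_3,x_1,x_2,x_3\in\Qb$ satisfy \eqref{eq:window}, and define $x_0,x_4\in\mathbb{P}^1(\Qb)$ by
$x_0=c_1f(x_1)-x_2$ and $x_4=c_3f(x_3)-x_2$. Then
$$
 |h(x_0)-3h(x_1)+3h(x_3)-h(x_4)|\leq C_0\big(1+h(c_1)+h(c_2)+h(c_3)\big).
$$
\end{Proposition}

\begin{proof}
Regard $c_1,c_2,x_1,x_2$ as indeterminates, and define $c_3$ and $x_3$ by \eqref{eq:window}.
Let $R=\Q[c_1^{\pm1},c_2^{\pm1},c_3^{\pm1}]$ and $A=R[x_1,x_2,P(x_2)^{-1}]$.
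The vectors $B_1\otimes A_3$ and $B_3\otimes A_1$ have entries in $A$.
By Lemma \ref{lem:local} they have the same norm for every valuation of the quotient field of $A$ whose ring contains $R$.

Every tuple of algebraic numbers satisfying \eqref{eq:window} defines a homomorphism $A\rightarrow\Qb$.
Applying Lemma \ref{lem:Weil} in both directions, and then (H1), we get for such tuples
$$
 h[B_1]+h[A_3]-h[B_3]-h[A_1]=O\big(1+h(c_1)+h(c_2)+h(c_3)\big)
$$
with an absolute implied constant.
Finally, $h[B_1]=h(x_0)$ and $h[B_3]=h(x_4)$, while $h[A_i]=h(f(x_i))=3h(x_i)+O(1)$ by (H3).
\end{proof}

\section{Special parameters}

\noindent
In this section we show that the vanishing of some coefficient $c_n$ is detected by the heights of $x_0,\dots,x_3$.

\begin{Setting}
Let $\lambda=(3+\sqrt5)/2$ and $s_n=(\lambda^n-\lambda^{-n})/\sqrt5$ for $n\in\Z$. For $a\in\Qb$ let
$$
 c_n=c_n(a)=s_na-s_{n-1}.
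$$
\end{Setting}

Thus $\lambda^2=3\lambda-1$, and $s_0,s_1,s_2,\dots$ is the sequence $0,1,3,8,21,\dots$.
Both $(s_n)$ and $(c_n)$ satisfy the recurrence $y_{n+1}+y_{n-1}=3y_n$. We have
\begin{equation}\label{eq:Pell}
 s_n^2-3s_ns_{n-1}+s_{n-1}^2=s_n^2-s_{n-1}s_{n+1}=1,
\end{equation}
so the numbers $a_N=s_{N-1}/s_N$, $N\geq1$, are strictly increasing.
Note that $c_N(a)=0$ if and only if $a=a_N$.

\begin{Definition}
We call $a\in\Qb$ {\bf special} if $a=a_N$ for some $N\geq1$.
An {\bf $a$-segment} is a tuple $\bx=(x_0,x_1,x_2,x_3)\in\Qb^4$ with $P(x_1)P(x_2)\neq0$ that satisfies
\begin{equation}\label{eq:rec}
 x_{n+1}+x_{n-1}=c_n(a)f(x_n)
\end{equation}
for $n=1,2$. We put $q(\bx)=h(x_0)-h(x_2)$ and $p(\bx)=h(x_1)-h(x_3)$.
\end{Definition}

\begin{Proposition}\label{prop:descent}
There is an absolute constant $C_1>0$ such that for every $a\in\Qb$ that is not special and every $a$-segment $\bx$,
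$$
 q(\bx)-\lambda p(\bx)\geq-C_1(1+h(a)).
$$
\end{Proposition}

\begin{proof}
All implied constants in this proof are absolute.
Continue $\bx$ by means of \eqref{eq:rec} as long as $P(x_n)\neq0$.
If there is a first $M\geq3$ with $P(x_M)=0$, put $x_{M+1}=\infty$ and stop.
Whenever the terms are defined, let
$$
 d_n=h(x_n),\qquad q_n=d_n-d_{n+2},\qquad \ell_n=q_n-\lambda q_{n+1}.
$$
We have to bound $\ell_0$ from below.

For $n\geq1$ we have $c_n\neq0$, and $h(c_n)=O(n+h(a))$ by (H2).
If $n\geq0$ and $x_{n+4}$ is defined, then Proposition \ref{prop:window} applies to $x_n,\dots,x_{n+4}$, even if $x_{n+4}=\infty$.
It gives $q_n-3q_{n+1}+q_{n+2}=O(1+n+h(a))$.
As $\lambda^2=3\lambda-1$, this means that $\ell_{n+1}=\lambda\ell_n+O(1+n+h(a))$.
Since $\sum_n(1+n)\lambda^{-n}$ converges, there is an absolute constant $C$ such that
\begin{equation}\label{eq:ell}
 \lambda^{-n}\ell_n\leq\ell_0+C(1+h(a))
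\end{equation}
whenever $\ell_n$ is defined.

Suppose that the sequence stops. Then $d_M=d_{M+1}=0$, so $\ell_{M-2}=d_{M-2}-\lambda d_{M-1}$.
From $c_{M-1}f(x_{M-1})=x_{M-2}+x_M$, (H2) and (H3) we get $3d_{M-1}\leq d_{M-2}+O(M+h(a))$.
As $\lambda<3$ and $d_{M-1}\geq0$, it follows that $\ell_{M-2}\geq-O(M+h(a))$.
Thus \eqref{eq:ell} with $n=M-2$ gives $\ell_0\geq-O(1+h(a))$.

Suppose now that the sequence is infinite, and that the right hand side of \eqref{eq:ell} is a negative number $-\kappa$.
Then $q_{n+1}\geq\lambda^{-1}q_n+\kappa\lambda^{n-1}$ for all $n\geq0$.
By induction $q_n\geq-|q_0|$ for all $n$, and therefore $q_n\rightarrow\infty$.
But then $d_{2m}=d_0-(q_0+q_2+\dots+q_{2m-2})$ is negative for large $m$, which is impossible.
Hence $\ell_0\geq-C(1+h(a))$ in this case.
\end{proof}

\begin{Lemma}\label{lem:curves}
Let $a\in\Q$ and $N\geq3$ be such that $c_1,\dots,c_{N-1}\neq0$.
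Then for every sufficiently large integer $t$ there is an $a$-segment $\bx(t)\in\Q^4$ such that
$$
 q(\bx(t))=E_N\log t+O(1),\qquad p(\bx(t))=E_{N-1}\log t+O(1)
$$
as $t\rightarrow\infty$. Here $E_j=s_j$ if $c_N\neq0$, and $E_j=\lambda^{j-1}+\lambda^{1-j}$ if $c_N=0$.
\end{Lemma}

\begin{proof}
We run the recurrence backwards in $\Q(T)$. Put $\xi_N=0$, $\xi_{N-1}=T$ and
$$
 \xi_{n-1}=c_nf(\xi_n)-\xi_{n+1},\qquad n=N-1,\dots,1,
$$
and let $D_j=\deg\xi_{N-j}$.
We show by induction that these functions are defined and that $D_j-D_{j-2}=E_j$ for $2\leq j\leq N$.
In particular, $D_j>0$ for $j\geq1$.

Clearly $D_0=0$, $D_1=1$ and $D_2=3$.
At $T=\infty$ we have $\xi_{N-2}=3c_{N-1}T^{-1}+O(T^{-2})$, and hence
$$
 c_{N-2}f(\xi_{N-2})=\frac{c_{N-2}}{3c_{N-1}}\,T+O(1).
$$
This function has degree $9$, so it has eight finite poles, counted with multiplicity.
Subtracting $T$ gives $\xi_{N-3}$, which has the same finite poles and equals $-\frac{c_N}{3c_{N-1}}T+O(1)$ at infinity.
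Thus $D_3=9$ if $c_N\neq0$, and $D_3=8$ if $c_N=0$. This proves the claim for $j=2,3$.

Let $4\leq j\leq N$. Since $\xi_{N-j+1}$, $\xi_{N-j+2}$ and $\xi_{N-j+3}$ are not constant,
$\xi_{N-j}$ is defined, and Proposition \ref{prop:window} applies to the values of $\xi_{N-j},\dots,\xi_{N-j+4}$ at large integers $t$.
Dividing by $\log t$ and using (H3), we get $D_j-3D_{j-1}+3D_{j-3}-D_{j-4}=0$.
Hence $D_j-D_{j-2}=3E_{j-1}-E_{j-2}=E_j$.

Now take $\bx(t)=(\xi_0(t),\dots,\xi_3(t))$ and apply (H3) once more.
\end{proof}

The inequality of Proposition \ref{prop:descent} has an irrational coefficient, so its failure is not directly a height system.
We express it with the help of a second segment, for the parameter $1$, which is not special.

\begin{Proposition}\label{prop:special}
The set $\mathcal{A}=\{a_N\colon N\geq3\}$ is representable.
\end{Proposition}

\begin{proof}
Let $k$ be a positive integer, to be chosen below.
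Consider the height system in $a,\bx,\bx'$ which says that $a\neq0$ and $3a\neq1$,
that $\bx$ is an $a$-segment, that $\bx'$ is a $1$-segment, and that
\begin{equation}\label{eq:two}
 q-p+k(\log2+h(a))\leq p',\qquad q'\leq2q-p,
\end{equation}
where $p=p(\bx)$, $q=q(\bx)$, $p'=p(\bx')$ and $q'=q(\bx')$.
We will use the identity
\begin{equation}\label{eq:identity}
 (\lambda-1)\big(\lambda(\beta-\alpha)-(2\beta-\alpha)\big)=\beta-\lambda\alpha,
\end{equation}
which holds for all $\alpha,\beta$ because $(\lambda-1)(\lambda-2)=1$ and $(\lambda-1)^2=\lambda$.

Proof of (R2): Take a near solution, and let $\Theta=k(\log2+h(a))$.
Proposition \ref{prop:descent}, applied to $\bx'$, gives $\lambda p'\leq q'+C_1$.
Therefore $\lambda(q-p+\Theta-1)\leq2q-p+1+C_1$, and by \eqref{eq:identity},
$$
 q-\lambda p\leq(\lambda-1)(1+\lambda+C_1-\lambda\Theta).
$$
Choose $k$ so large that the right hand side is less than $-C_1(1+h(a))$ for all $a$.
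Then $a$ is special by Proposition \ref{prop:descent}. As $a_1=0$ and $a_2=1/3$ are excluded, $a\in\mathcal{A}$.

Proof of (R1): Let $a=a_N$ with $N\geq3$.
Lemma \ref{lem:curves} gives rational $a$-segments $\bx(t)$ with $q=\beta\log t+O(1)$ and $p=\alpha\log t+O(1)$, where
$$
 \beta=\lambda^{N-1}+\lambda^{1-N},\qquad\alpha=\lambda^{N-2}+\lambda^{2-N}.
$$
We have $\alpha<\beta<\lambda\alpha$, so $0<\lambda(\beta-\alpha)<2\beta-\alpha$ by \eqref{eq:identity}.
Since $s_M/s_{M-1}\rightarrow\lambda$, there are $M\geq3$ and positive integers $r,r'$ with
$$
 r(\beta-\alpha)<r's_{M-1},\qquad r's_M<r(2\beta-\alpha).
$$
Applied to the parameter $1$ and the index $M$, Lemma \ref{lem:curves} gives rational $1$-segments $\bx'(t')$ with
$q'=s_M\log t'+O(1)$ and $p'=s_{M-1}\log t'+O(1)$.
Then \eqref{eq:two} holds for $t=\tau^r$ and $t'=\tau^{r'}$, if $\tau$ is a sufficiently large integer.
\end{proof}

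\section{Definition of the integers}
\label{sec:integers}

\noindent
We pass from $\mathcal{A}$ to $\Z$ by a congruence argument, and deduce Theorem \ref{thm:A}.

\begin{Lemma}\label{lem:Fib}
The set $\mathcal{B}=\{\pm s_N\colon N\geq3\}$ is representable.
\end{Lemma}

\begin{proof}
By \eqref{eq:Pell}, $b\in\mathcal{B}$ if and only if $b^2(a^2-3a+1)=1$ for some $a\in\mathcal{A}$.
\end{proof}

\begin{Lemma}\label{lem:congruence}
If $m\geq1$ and $x$ is an odd integer, then $s_{mx}/s_m$ is an integer congruent to $x$ modulo $s_m$.
\end{Lemma}

\begin{proof}
As $s_{-n}=-s_n$, we may assume that $x>0$.
Then $s_{mx}/s_m=\sum_{j=0}^{x-1}\lambda^{m(x-1-2j)}$, and each exponent is a multiple of $2m$.
In the ring $\Z[\lambda]$, in which $\lambda$ is a unit, $\lambda^{2m}-1=\lambda^m\sqrt5\,s_m$ is divisible by $s_m$.
The claim follows, since $\Z[\lambda]\cap\Q=\Z$.
\end{proof}

\begin{Proposition}\label{prop:Z}
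The set $\Z$ is representable.
\end{Proposition}

\begin{proof}
Consider the height system in $t,x,z,b,b',b''$ given by
$$
 b,b',b''\in\mathcal{B},\qquad x=2t+1,\qquad b^2z=bx-b',
$$
$$
 4h(b,6x)\leq4h(b),\qquad 4h(b'',t,z)\leq4h(b'').
$$

Proof of (R1): Let $t\in\Z$. Choose $m\geq3$ with $s_m\geq6|x|$, and put $b=s_m$ and $b'=s_{mx}$.
Then $z\in\Z$ by Lemma \ref{lem:congruence}.
Choose $b''\in\mathcal{B}$ with $b''\geq\max\{|t|,|z|\}$. The inequalities hold by Lemma \ref{lem:house}.

Proof of (R2): Take a near solution, contained in a finite Galois extension $E$ of $\Q$.
Then $b,b',b''$ are nonzero integers, and Lemma \ref{lem:house} gives
\begin{equation}\label{eq:near}
 \sum_{v\mid\infty}n_v\log^+|6x/b|_v\leq\frac14,\qquad\sum_{v\nmid\infty}n_v\log^+\|(t,z)\|_v\leq\frac14 .
\end{equation}
Let $\sigma\in\Gal(E/\Q)$. The same bounds hold for $\sigma x,\sigma t,\sigma z$.
Suppose that $\zeta=z-\sigma z=(x-\sigma x)/b$ is not zero.
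For finite $v$ we have $|\zeta|_v\leq\max\{|z|_v,|\sigma z|_v\}$,
and for infinite $v$ we have $|\zeta|_v\leq\frac13\max\{|6x/b|_v,|6\sigma x/b|_v\}$. Hence
$$
 \sum_vn_v\log|\zeta|_v\leq\frac12+\frac12-\log3<0,
$$
contrary to the product formula.
Thus $x$ is fixed by every $\sigma$, so $t\in\Q$.
By \eqref{eq:near}, the logarithm of the denominator of $t$ is at most $1/4<\log2$. Therefore $t\in\Z$.
\end{proof}

\begin{Corollary}\label{cor:re}
Every recursively enumerable set $X\subseteq\Z^n$ is represented by a system of the form \eqref{eq:system}.
\end{Corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav73},
$X$ is the projection of the set of integral zeros of a polynomial over $\Z$.
Apply Proposition \ref{prop:Z} to each variable, and then Lemma \ref{lem:merge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Corollary \ref{cor:re} to a set $X\subseteq\Z$ that is recursively enumerable but not recursive,
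and substitute an integer $t$ for $T$ in the resulting system.
If $t\in X$, then we are in case (1) by (R1). If $t\notin X$, then we are in case (2) by (R2).
For every $F\subseteq\Qb$, the system has a solution in $F$ in the first case and none in the second.
\end{proof}

\section{Recursively enumerable sets}
\label{sec:listable}

\noindent
We now extend Corollary \ref{cor:re} to sets of algebraic numbers.

\begin{Definition}
A {\bf code} for $t\in\Qb^n$ is a tuple $(d,g_0,\dots,g_n)$, with $d\geq1$ an integer, $g_i\in\Z[T]$, and $g_0$ monic and irreducible,
such that $t=(g_1(z)/d,\dots,g_n(z)/d)$ for some root $z$ of $g_0$.
A code determines $t$ up to conjugation.
A $\Gal(\Q)$-invariant set $X\subseteq\Qb^n$ is {\bf recursively enumerable} if the set of all codes of its elements is.
\end{Definition}

This agrees with the usual notion in any computable presentation of $\Qb$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
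The set of solutions of \eqref{eq:system} is $\Gal(\Q)$-invariant.
It is recursive, because $\exp h(x)$ is a real algebraic number that can be computed from the tuple $x$.
Hence its projections are invariant and recursively enumerable.

Conversely, let $X$ be invariant and recursively enumerable.
For $g\in\Z[T]$ let $g^+$ be the polynomial whose coefficients are the absolute values of those of $g$.
Let $X^*\subseteq\Z^{n+4}$ be the set of all tuples
$$
 (d,B,N,g_0(N),\dots,g_n(N)),
$$
where $(d,g_0,\dots,g_n)$ is a code of an element of $X$, $B\geq1$, and $N>2B+\sum_{i=0}^ng_i^+(B)$.
This set is recursively enumerable, so it is representable by Corollary \ref{cor:re}.
Writing $\omega_0=0$ and $\omega_i=dt_i$ for $1\leq i\leq n$, consider the height system
\begin{gather*}
 (d,B,N,m_0,\dots,m_n)\in X^*,\qquad B'\in\Z,\qquad B'\neq0,\\
 \omega_i-m_i=(z-N)z_i\quad(i=0,\dots,n),\\
 h(B,z,\omega_1,\dots,\omega_n)\leq h(B),\qquad h(B',z_0,\dots,z_n)\leq h(B').
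\end{gather*}

Take a solution in $\Qb$, and a code $(d,g_0,\dots,g_n)$ as in the definition of $X^*$, with $m_i=g_i(N)$.
By Lemma \ref{lem:house}, $z$ and the $\omega_i$ are algebraic integers of house at most $B$, and the $z_i$ are algebraic integers.
Hence
$$
 \frac{\omega_i-g_i(z)}{z-N}=z_i-\frac{g_i(z)-g_i(N)}{z-N}
$$
is an algebraic integer.
Its house is at most $(B+g_i^+(B))/(N-B)<1$, so it is zero.
Thus $g_0(z)=0$ and $dt_i=g_i(z)$ for $i\geq1$. Since $X$ is invariant, $t\in X$.

Now let $t\in X$. Choose an algebraic integer $z$ with $\Q(z)=\Q(t)$, and a code $(d,g_0,\dots,g_n)$ with $g_0(z)=0$ and $dt_i=g_i(z)$.
Choose successively $B$, $N$ and $B'$ sufficiently large, and put
$m_i=g_i(N)$ and $z_i=(g_i(z)-g_i(N))/(z-N)\in\Z[z]$.
By (R1), the remaining auxiliary variables can be given rational values.
This yields a solution in $\Q(t)$.
At this solution, the vectors in the two displayed inequalities are uniform by Lemma \ref{lem:house},
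and the vectors in all other inequalities are rational.
So Lemma \ref{lem:merge} gives a system of the form \eqref{eq:system} with the required properties.
\end{proof}

\section{Subfields of $\KS$}

\noindent
We return to the fields of the introduction.
By Theorem \ref{thm:A}, it is undecidable whether a system \eqref{eq:system} is solvable in almost all $\KS(\bsigma)$.
We can also say which probabilities occur.

\begin{Setting}
Let $K$ be a number field, $\mfS$ a finite set of places of $K$, and $\mu$ the Haar probability measure on $\Gal(K)^e$.
\end{Setting}

A real number is {\bf left computable} if it is the limit of a computable non-decreasing sequence of rational numbers.
Such a number need not be computable.

\begin{Corollary}\label{cor:measure}
Let $e\geq1$. As $\Sigma$ runs over the systems \eqref{eq:system}, the numbers
$$
 \mu\{\bsigma\in\Gal(K)^e\colon\Sigma\mbox{ has a solution in }\KS(\bsigma)\}
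$$
are exactly the left computable numbers in $[0,1]$.
\end{Corollary}

\begin{proof}
The set in question is the union of the open subgroups $\Gal(K(y))^e$, where $y$ runs over the solutions of $\Sigma$ in $\KS$.
These solutions can be enumerated, since membership in $\KS$ is decidable \cite[Lemma 11.5]{Feh14}.
The measure of a finite union of such subgroups can be computed in a finite Galois group.
So the measure of the whole union is left computable.

Conversely, let $\gamma\in[0,1]$ be left computable.
Write $\gamma=\lim\gamma_m$, with a computable non-decreasing sequence of rationals $0\leq\gamma_m<1$.
Start with the empty product $\Pi=1$.
At stage $m=1,2,\dots$, multiply $\Pi$ by $1-2^{-em}$ as often as is possible without making it smaller than $1-\gamma_m$.
After this stage,
$$
 1-\gamma_m\leq\Pi<(1-\gamma_m)(1-2^{-em})^{-1}.
$$
This enumerates a finite or infinite sequence of positive integers $k_j$ with $\prod_j(1-2^{-ek_j})=1-\gamma$.

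Let $l_1<l_2<\dots$ be the prime numbers that are unramified in $K$ and congruent to $1$ modulo $8$
and modulo every residue characteristic of a finite place in $\mfS$.
The fields $K(\sqrt{l_i})$ are linearly disjoint quadratic extensions of $K$ inside $\KS$.
Let $I_1,I_2,\dots$ be consecutive blocks of indices with $|I_j|=k_j$,
and let $t_j=\sum_{i\in I_j}\sqrt{l_i}$, which generates the Galois extension $\Q(\sqrt{l_i}\colon i\in I_j)$ of $\Q$.
The events $t_j\in\KS(\bsigma)$ are independent and have probability $2^{-ek_j}$.
The set $X$ of all conjugates of the $t_j$ is recursively enumerable.
The system that Theorem \ref{thm:B} attaches to $X$ is solvable in $\KS(\bsigma)$ if and only if some $t_j$ lies in this field.
This happens with probability $\gamma$.
\end{proof}

Our last application shows that Rumely's decision procedure for the ring $\Zb$ of all algebraic integers \cite{Rum86}
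cannot be extended to inequalities at the infinite places.
Write $x\preceq y$ if $|x|_v\leq|y|_v$ for all infinite places $v$ of $\Q(x,y)$.

\begin{Corollary}\label{cor:rings}
There is a positive existential formula in the language $\{+,-,\cdot,0,1,\preceq\}$ that defines $\Z$ in every subring $R$ of $\Zb$.
For totally real $R$, the symbol $\preceq$ can be eliminated, again independently of $R$.
In particular, if $\KS$ is totally real, then $\Z$ is diophantine in the ring of integers of $\KS(\bsigma)$ for every $\bsigma$.
\end{Corollary}

\begin{proof}
Let \eqref{eq:system} represent $\Z$.
Write its auxiliary variables as fractions of elements of $R$, with a common denominator $b$ subject to $1\preceq b$.
Replace the height inequality by the existence of vectors $U=(U_0,U_1,\dots)$, $W=(W_0,W_1,\dots)$ and $V$ over $R$ such that
$$
 U=U_0\cdot(1,u),\quad W=W_0\cdot(1,w),\quad 1\preceq U_0,\quad\sum_jV_jW_j=1,\quad\bigvee_j\bigwedge_iU_i\preceq W_j .
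$$
Then clear denominators.
At every finite place, these conditions imply $\|U\|_v\leq1=\|W\|_v$, and at every infinite place they imply $\|U\|_v\leq\|W\|_v$.
Hence $h(u)=h[U]\leq h[W]=h(w)$, and $t\in\Z$ by (R2).
Conversely, for $t\in\Z$ take a rational solution, and let $U$ and $W$ be the primitive integral multiples of $(1,u)$ and $(1,w)$.
Then the formula is satisfied with all witnesses in $\Z$.

If $R$ is totally real, replace $x\preceq y$ by the condition that $y^2-x^2$ is a sum of four squares.
This condition implies $x\preceq y$ in $R$, and is equivalent to it in $\Z$.
\end{proof}

\begin{Remark}
For totally real number fields, a diophantine definition of $\Z$ goes back to Denef \cite{Den80}.
For totally real fields of infinite degree, the definition of Mazur--Rubin--Shlapentokh \cite{MRS24}
requires an abelian variety of positive rank over a number field whose rank does not grow in the given field.
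By \cite{FP10} there is no such variety for $\KS$.
\end{Remark}

\begin{Remark}
The solutions constructed in Proposition \ref{prop:special} have unbounded height, and this is essential to the proof.
We do not know whether solvability of \eqref{eq:system} in $\Qb$ is decidable when an explicit bound on the heights of all variables is added.
\end{Remark}

\appendix

\section{From valuations to heights}

\noindent
The following principle is essentially due to Weil \cite{Wei51}.
We include a proof because we need the dependence on parameters.

\begin{Lemma}\label{lem:Weil}
Let $A$ be an integral domain with a subring $R=\Q[r_1,\dots,r_s]$, and let $U$ and $W$ be vectors with entries in $A$.
Suppose that $\|U\|\leq\|W\|$ for every valuation of the quotient field of $A$ whose ring contains $R$.
Then there is a constant $C$ such that
$$
 h[\varphi(U)]\leq h[\varphi(W)]+C\big(1+h(\varphi(r_1))+\dots+h(\varphi(r_s))\big)
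$$
for every homomorphism $\varphi\colon A\rightarrow\Qb$ with $\varphi(U)\neq0$ and $\varphi(W)\neq0$.
\end{Lemma}

\begin{proof}
Let $U_i\neq0$ be an entry of $U$.
Let $R'$ be the ring generated over $R$ by the quotients $W_j/U_i$, and $I$ the ideal of $R'$ that they generate.
If $I\neq R'$, then there is a valuation ring containing $R'$ whose maximal ideal contains $I$ \cite[Theorem 10.2]{Mat86}.
For this valuation $\|W\|<|U_i|$, contrary to the assumption. Hence $1\in I$.
Clearing denominators gives an identity
$$
 U_i^N=\sum_{k=1}^NG_k(W)\,U_i^{N-k}
$$
in $A$, where $G_k$ is a homogeneous polynomial of degree $k$ over $R$.

Write the coefficients of the $G_k$ as polynomials over $\Q$ in $r_1,\dots,r_s$, of degree at most $D$.
Apply $\varphi$, and let $v$ be a place of a number field that contains the entries of $\varphi(U)$, $\varphi(W)$ and the $\varphi(r_j)$.
With $\gamma_v=\prod_j\max\{1,|\varphi(r_j)|_v\}$, the triangle inequality gives
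$$
 |\varphi(U_i)|_v\leq C_v\,\gamma_v^D\,\|\varphi(W)\|_v .
$$
Here $C_v\geq1$ depends only on the identity and on the place of $\Q$ below $v$, and equals $1$ for almost all places of $\Q$.
Take the maximum over $i$, take logarithms, and sum over $v$ with the weights $n_v$.
\end{proof}

\begin{thebibliography}{RGW15}

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Dav73]{Dav73}
M.~Davis, Hilbert's tenth problem is unsolvable, \emph{Amer. Math. Monthly} 80 (1973), 233--269.

\bibitem[Den78]{Den78}
J.~Denef, Diophantine sets over $\mathbf{Z}[T]$, \emph{Proc. Amer. Math. Soc.} 69 (1978), 148--150.

\bibitem[Den80]{Den80}
J.~Denef, Diophantine sets over algebraic integer rings II, \emph{Trans. Amer. Math. Soc.} 257 (1980), 227--236.

\bibitem[Ers96]{Ers96}
Yu.~L.~Ershov, Nice local-global fields I, \emph{Algebra and Logic} 35 (1996).

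\bibitem[Feh14]{Feh14}
A.~Fehm, The elementary theory of large fields of totally $\mfS$-adic numbers, arXiv preprint, 2014.

\bibitem[FP10]{FP10}
A.~Fehm and S.~Petersen, On the rank of abelian varieties over ample fields, \emph{Int. J. Number Theory} 6 (2010), 579--586.

\bibitem[FHV94]{FHV94}
M.~D.~Fried, D.~Haran and H.~V\"olklein, Real Hilbertianity and the field of totally real numbers, \emph{Contemp. Math.} 174 (1994), 1--34.

\bibitem[GPV23]{GPV23}
N.~Garcia-Fritz, H.~Pasten and X.~Vidaux, Effectivity for existence of rational points is undecidable, arXiv:2311.01958.

\bibitem[GRP91]{GRP91}
B.~Grammaticos, A.~Ramani and V.~Papageorgiou, Do integrable mappings have the Painlev\'e property?, \emph{Phys. Rev. Lett.} 67 (1991), 1825--1828.

\bibitem[Hal05]{Hal05}
R.~G.~Halburd, Diophantine integrability, \emph{J. Phys. A} 38 (2005), L263--L269.

\bibitem[Hal17]{Hal17}
R.~G.~Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, \emph{Proc. R. Soc. A} 473 (2017).

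\bibitem[HV98]{HV98}
J.~Hietarinta and C.~Viallet, Singularity confinement and chaos in discrete systems, \emph{Phys. Rev. Lett.} 81 (1998), 325--328.

\bibitem[HS00]{HS00}
M.~Hindry and J.~H.~Silverman, \emph{Diophantine Geometry: An Introduction}, Springer, 2000.

\bibitem[JK75]{JK75}
M.~Jarden and U.~Kiehne, The elementary theory of algebraic fields of finite corank, \emph{Invent. Math.} 30 (1975), 275--294.

\bibitem[Les14]{Les14}
J.~Lesieutre, The diminished base locus is not always closed, \emph{Compos. Math.} 150 (2014), 1729--1741.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[MRS24]{MRS24}
B.~Mazur, K.~Rubin and A.~Shlapentokh, Existential definability and diophantine stability, \emph{J. Number Theory} 254 (2024), arXiv:2208.09963.

\bibitem[MB89]{MB89}
L.~Moret-Bailly, Groupes de Picard et probl\`emes de Skolem II, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 181--194.

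\bibitem[OAI26]{OAI26}
OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026.

\bibitem[RGW15]{RGW15}
A.~Ramani, B.~Grammaticos, R.~Willox, T.~Mase and M.~Kanki, The redemption of singularity confinement, \emph{J. Phys. A} 48 (2015).

\bibitem[Rum86]{Rum86}
R.~S.~Rumely, Arithmetic over the ring of all algebraic integers, \emph{J. Reine Angew. Math.} 368 (1986), 127--133.

\bibitem[Sza23]{Sza23}
M.~Szachniewicz, Existential closedness of $\overline{\Q}$ as a globally valued field via Arakelov geometry, arXiv preprint, 2023.

\bibitem[Wei51]{Wei51}
A.~Weil, Arithmetic on algebraic varieties, \emph{Ann. of Math.} 53 (1951), 412--444.

\end{thebibliography}

\end{document}
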